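\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\law}{\mathcal{L}}

\title{\bf An elementary construction of $p$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, within It\^o's theory of equations with Lipschitz coefficients, of the theorem of Barbu, Rehmeier and R\"ockner that $p$-Brownian motion exists, is unique and is a nonlinear Markov process for all $p>2$ and $d\ge2$. We also show that uniqueness fails for $d=1$.
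\end{abstract}

\section{Introduction}

The heat kernel is the family of time marginals of Brownian motion. For the parabolic $p$-Laplace equation $\partial_tu=\divv(|\nabla u|^{p-2}\nabla u)$ on $\R^d$, $p>2$, the role of the heat kernel is played by the Barenblatt solutions
\begin{equation}\label{eq:w}
w^y(t,x)=t^{-k}\Big(C_1-q\,t^{-\kappa\theta}|x-y|^{\theta}\Big)_+^{\frac{p-1}{p-2}},\qquad t>0,\ x,y\in\R^d.
\end{equation}
Here
\[
k:=\Big(p-2+\frac pd\Big)^{-1},\qquad \kappa:=\frac kd,\qquad \theta:=\frac p{p-1}\in(1,2),\qquad q:=\frac{p-2}{p}\,\kappa^{\frac1{p-1}},
\]
and $C_1>0$ normalizes the mass to one. Barbu, Rehmeier and R\"ockner \cite{BRR} associated with this equation the McKean--Vlasov stochastic differential equation (SDE)
\begin{align}
dX(t)&=\nabla\big(|\nabla u|^{p-2}\big)(t,X(t))\,dt+\sqrt2\,|\nabla u(t,X(t))|^{\frac{p-2}2}\,dW(t),\label{eq:MV1}\\
\law_{X(t)}&=u(t,x)\,dx.\label{eq:MV2}
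\end{align}
Their main result \cite[Theorem 5.4]{BRR} says that, for $d\ge2$, the solutions with Barenblatt marginals exist, are unique in law, and form a time-homogeneous nonlinear Markov process in the sense of McKean \cite{McK}. They named this process \emph{$p$-Brownian motion}. Our purpose is to give a simpler proof of the whole theorem, which is restated as Theorem \ref{t:main} below.

In \cite{BRR}, existence comes from the superposition principle \cite{Tre}. Uniqueness and the Markov property are reduced, by a criterion of Rehmeier and R\"ockner \cite{RR}, to a uniqueness theorem for a degenerate linear Fokker--Planck equation. That theorem is the hard part. Its proof regularizes the dual equation, iterates maximal parabolic regularity, and establishes weighted estimates for second derivatives. The extension to the Leibenson equation in \cite{BGRR} keeps this reduction and adds a probabilistic proof of the linear uniqueness theorem. It also obtains pathwise uniqueness from positive times on, among solutions with Barenblatt marginals, through maximal function estimates for the drift.

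We use none of these tools. With $u=w^0$ inserted, the coefficients of \eqref{eq:MV1} are smooth on the support of $w^0$, except at the origin and at the free boundary, and it turns out that the process visits neither at positive times. The proof has three steps.

Step 1 is a three-line computation: $-\log(t^{3k}|x|\,w^0)$ is a Lyapunov function, and it is infinite at both singularities. In Step 2 we switch off the noise near the singularities and replace it by the dilation $\dot x=\kappa x/t$. The resulting equations have smooth Lipschitz coefficients, and their solutions still have \emph{exactly} the Barenblatt marginals. By Step 1, with probability close to one these solutions do not enter the modified region before a given time. So existence, uniqueness, the marginals and the Markov property all pass to the original equation. In Step 3 we let the initial time tend to zero, which is easy because the support of $w^0(t)$ shrinks to a point. Apart from It\^o calculus, Kolmogorov's extension theorem and L\'evy's characterization of Brownian motion, we need only the textbook facts (A) and (B) stated in Section \ref{s3}.

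The ideas behind these steps have predecessors. Excluding exit by a Lyapunov function is Khasminskii's test \cite{Kha}. That a diffusion avoids the zeros of its density, and that the logarithm of the density can be used to prove it, is familiar from stochastic mechanics (see \cite{Nel}, \cite{BG}). Closest to our approach is the work of Ohta, Rehmeier and Suzuki \cite{ORS} on the Finsler heat equation. They deduce pathwise uniqueness from the non-attainability of the singular point, which in their case holds because the radial part is a Bessel process; for existence and the Markov property they rely on \cite{Tre} and \cite{RR}. Exchanging noise for drift without changing the marginals is the theme of Abedi, Bechtold and Rehmeier \cite{ABR}. Our cut-off is an instance of their transformation, chosen so that it removes the singularities. What we add is the explicit Lyapunov function and its combination with this cut-off.

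Steps 1, 2 and 3 occupy Sections \ref{s2}, \ref{s3} and \ref{s4}, and the main theorem is read off in Section \ref{s5}. Section \ref{s6} contains two complements, on which the main theorem does not depend. We recover the linear uniqueness theorem \cite[Theorem 6.5]{BRR}, without its domination hypothesis, and we show that the assumption $d\ge2$ is necessary.

\subsection{Notation}
\textbf{Measures and paths.} $\Pscr$ is the set of Borel probability measures on $\R^d$, and $\law_Z$ is the law of a random variable $Z$. On $C([s,\infty),\R^d)$ we write $\pi_t$ for the evaluation at time $t$, and $\Fscr_{s,r}:=\sigma(\pi_t:s\le t\le r)$. We read $w^y(0,x)dx$ as $\delta_y$.\\
\textbf{Functions.} The operators $\nabla,\divv,\Delta$ act in $x$. Functions of class $C^{1,2}$ have one continuous derivative in time and two in space, and $C_0^\infty$ stands for smooth with compact support. A \emph{strip} is a set $[s,T]\times\R^d$ with $0<s<T<\infty$. Integrals without a domain are over $\R^d$.\\
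\textbf{Standing assumption.} We have $p>2$ and, except in Subsection \ref{s6.2}, $d\ge2$.

\section{The Barenblatt solution and a Lyapunov function}\label{s2}

For $t>0$ and $x\in\R^d$ put
\[
w:=w^0,\qquad \varrho:=|\nabla w|^{p-2},\qquad v(t,x):=\frac{\kappa x}{t},\qquad h(t,x):=t^{3k}|x|\,w(t,x).
\]
The support of $w(t)$ is the closed ball of radius $R(t):=(C_1/q)^{1/\theta}t^\kappa$ about the origin. The function $h$ is continuous, and it is smooth on
\[
D:=\{h>0\}=\{(t,x):t>0,\ 0<|x|<R(t)\}.
\]
For every $\varepsilon>0$, the set $\{h\ge\varepsilon\}$ meets each strip in a compact subset of $D$.

\begin{lem}\label{l:w}\
\begin{enumerate}
\item[\rm(i)] $w\in C^1((0,\infty)\times\R^d)$, $\ \partial_tw+\divv(wv)=0$, and $\varrho\nabla w=-wv$.
\item[\rm(ii)] $\varrho(t,x)=c\,t^{-1}|x|^{2-\theta}\big(R(t)^\theta-|x|^\theta\big)_+$ with $c:=\kappa(p-2)/p$. In particular, $\varrho$ is smooth and positive on $D$, and $\varrho(t)\in W^{1,1}(\R^d)$.
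\item[\rm(iii)] $\int_0^T\!\int(\varrho+|\nabla\varrho|)\,w\,dx\,dt<\infty$ for all $T>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The exponents $\theta$ and $\frac{p-1}{p-2}$ exceed $1$, so $w$ is $C^1$. Differentiating $w(t,x)=t^{-\kappa d}w(1,t^{-\kappa}x)$ in $t$ gives the first identity in (i). Let $S:=q\,t^{-\kappa\theta}(R(t)^\theta-|x|^\theta)_+$, so that $w=t^{-k}S^{\frac{p-1}{p-2}}$. Since $(\theta-1)(p-2)=2-\theta$ and $(k+\kappa\theta)(p-2)=1-\kappa\theta$, we find
\[
\nabla w=-\kappa^{\frac1{p-1}}\,t^{-k-\kappa\theta}\,S^{\frac1{p-2}}\,|x|^{\theta-2}x,
\qquad
\varrho=\kappa^{\frac{p-2}{p-1}}\,t^{\kappa\theta-1}\,S\,|x|^{2-\theta}.
\]
The second formula is (ii), and the product of the two is $-wv$. Finally, $\varrho(t,x)=t^{2\kappa-1}\varrho(1,t^{-\kappa}x)$ and $|\nabla\varrho(1,x)|\le C|x|^{1-\theta}$, which is locally integrable. Hence the inner integral in (iii) equals $C't^{2\kappa-1}+C''t^{\kappa-1}$ with finite constants.
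\end{proof}

We use the version of $\nabla\varrho$ which is the classical gradient on $D$ and zero elsewhere. For processes with absolutely continuous marginals the choice of version is immaterial. Let
\[
L\varphi:=\varrho\Delta\varphi+\nabla\varrho\cdot\nabla\varphi=\divv(\varrho\nabla\varphi).
\]
The next lemma is Step 1. It is the only place where $d\ge2$ is used.

\begin{lem}\label{l:lyap}
$(\partial_t+L)\log h\ge0$ on $D$.
\end{lem}

\begin{proof}
Using in turn that $t^kw$ is nondecreasing in $t$, Lemma \ref{l:w}(i), and Lemma \ref{l:w}(ii) together with $d>\theta$ and $cd<k$, we have on $D$
\begin{align*}
\partial_t\log h&\ge\frac{2k}t,\\
L\log w&=-\divv v=-\frac kt,\\
L\log|x|&=\frac ct\divv\Big(R(t)^\theta\frac{x}{|x|^\theta}-x\Big)=\frac ct\Big((d-\theta)\frac{R(t)^\theta}{|x|^\theta}-d\Big)\ge-\frac kt.
\end{align*}
Now add the three lines.
\end{proof}

\section{The linearized SDE and its solution}\label{s3}

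With $u=w$, equation \eqref{eq:MV1} becomes the ordinary SDE
\begin{equation}\label{eq:SDE}
dX(t)=\nabla\varrho(t,X(t))\,dt+\sqrt{2\varrho(t,X(t))}\,dW(t).
\end{equation}
In this section we fix $s>0$, a filtered probability space $(\Omega,\Fscr,(\Fscr_t)_{t\ge s},\PP)$ with a $d$-dimensional $(\Fscr_t)$-Brownian motion $W$, and an $\Fscr_s$-measurable random variable $\xi$ with law $w(s,x)dx$.

Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $n\in\mathbb N$ put
\[
\chi_n:=\chi(nh),\qquad \sigma_n:=\chi_n\sqrt{2\varrho},\qquad b_n:=\nabla(\chi_n^2\varrho)+(1-\chi_n^2)\,v,
\]
and consider
\begin{equation}\label{eq:SDEn}
dX_n(t)=b_n(t,X_n(t))\,dt+\sigma_n(t,X_n(t))\,dW(t),\qquad X_n(s)=\xi.
\end{equation}
The generator of this equation is
\[
L_n\varphi=\divv(\chi_n^2\varrho\nabla\varphi)+(1-\chi_n^2)\,v\cdot\nabla\varphi.
\]
On $\{h\ge1/n\}$ the coefficients of \eqref{eq:SDEn} are those of \eqref{eq:SDE}. On $\{h<1/(2n)\}$ we have $\sigma_n=0$ and $b_n=v$. Hence $b_n$ and $\sigma_n$ are smooth, and on each strip their spatial derivatives of every positive order are bounded. For such coefficients the following facts are classical; see \cite[Chapter 5]{Fri}.
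\begin{enumerate}
\item[(A)] Equation \eqref{eq:SDEn} has a solution $X_n$ on $[s,\infty)$, whose path law is determined by the coefficients and by $\law_\xi$. A continuous adapted process which starts from $\xi$ and satisfies \eqref{eq:SDEn} up to a stopping time agrees a.s.\ with $X_n$ up to that time.
\item[(B)] There are Markov transition operators $U^n_{r,t}$ such that $\E[f(X_n(t))\,|\,\Fscr_r]=U^n_{r,t}f(X_n(r))$ for $s\le r\le t$ and bounded Borel $f$. If $f\in C_0^\infty(\R^d)$, then $\varphi_n(r,x):=U^n_{r,t}f(x)$ is of class $C^{1,2}$ on $[s,t]\times\R^d$ and satisfies $(\partial_r+L_n)\varphi_n=0$, $\varphi_n(t)=f$.
\end{enumerate}

\begin{lem}\label{l:marg}
$\law_{X_n(t)}=w(t,x)dx$ for all $t\ge s$ and all $n$.
\end{lem}

\begin{proof}
Let $f\in C_0^\infty(\R^d)$ and let $\varphi_n$ be as in (B). As $w(r)$ is $C^1$ with compact support, we may integrate by parts, and Lemma \ref{l:w}(i) gives
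\[
\int w\,L_n\varphi_n\,dx=\int\big(-\chi_n^2\varrho\nabla w+(1-\chi_n^2)\,wv\big)\cdot\nabla\varphi_n\,dx=\int wv\cdot\nabla\varphi_n\,dx=\int\varphi_n\,\partial_rw\,dx.
\]
Since $L_n\varphi_n=-\partial_r\varphi_n$, the integral $\int\varphi_n(r)w(r)\,dx$ does not depend on $r$. Therefore
\begin{equation}\label{eq:dual}
\E f(X_n(t))=\int\varphi_n(s)\,w(s)\,dx=\int f\,w(t)\,dx,
\end{equation}
which proves the lemma.
\end{proof}

We say that a process $X$ is \emph{Markov} if, for $r\le t$ and bounded Borel $f$, the conditional expectation of $f(X(t))$ given the path up to time $r$ equals $\E[f(X(t))\,|\,X(r)]$. This is a property of the path law.

\begin{prop}\label{p:pos}
Up to indistinguishability, \eqref{eq:SDE} has exactly one solution $X$ on $[s,\infty)$ with $X(s)=\xi$. Almost surely $(t,X(t))\in D$ for all $t\ge s$. The process $X$ is Markov, its marginals are $w(t,x)dx$, and its path law $Q_s$ depends only on $s$.
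\end{prop}

\begin{proof}
Let $\tau_n:=\inf\{t\ge s:h(t,X_n(t))\le1/n\}$.

\emph{The exit estimate.} Fix $T>s$ and set
\begin{equation}\label{eq:V}
M:=\max_{[s,T]\times\R^d}h,\qquad V:=\log(M/h),\qquad K:=\E V(s,\xi).
\end{equation}
We have $K<\infty$, because $w(s)$ and $w(s)\log w(s)$ are bounded with compact support and $\log|x|$ is locally integrable. On the part of $D$ in the strip, $V\ge0$ and, by Lemma \ref{l:lyap}, $(\partial_t+L)V\le0$. For $s\le t<T\wedge\tau_n$, the point $(t,X_n(t))$ lies in a fixed compact subset of $D$ on which $L_n=L$. So It\^o's formula gives $\E V(T\wedge\tau_n,X_n(T\wedge\tau_n))\le K$. On $\{\tau_n\le T\}$ the variable under the expectation is at least $\log(nM)$. Hence, for $n>1/M$,
\begin{equation}\label{eq:exit}
\PP(\tau_n\le T)\le\frac K{\log(nM)}\longrightarrow0\qquad(n\to\infty).
\end{equation}

\emph{Existence and uniqueness.} Let $Y$ be either $X_m$ with $m\ge n$, or any solution to \eqref{eq:SDE} with $Y(s)=\xi$. Until the first time at which $h(t,Y(t))\le1/n$, the process $Y$ satisfies \eqref{eq:SDEn}. By (A) it agrees with $X_n$ up to that time, which therefore equals $\tau_n$.

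Taking $Y=X_m$, we see that $\tau_m\ge\tau_n$ and that $X_m=X_n$ up to $\tau_n$. By \eqref{eq:exit}, $\tau_n\uparrow\infty$ a.s. Thus $X(t):=X_n(t)$ for $t\le\tau_n$ defines a solution to \eqref{eq:SDE} on $[s,\infty)$ which stays in $D$. Taking for $Y$ an arbitrary solution, we get $Y=X$.

\emph{The law of $X$.} The paths of $X$ and $X_n$ coincide on $[s,T]$ outside the event in \eqref{eq:exit}. So on each $[s,T]$ the law of $X$ is the limit in total variation of the laws of $X_n$. By (A) it depends only on $s$, and by Lemma \ref{l:marg} its marginals are $w(t,x)dx$. For $s\le r\le t$ and Borel $f$ with $|f|\le1$, (B) gives
\[
\E\,\Big|\E[f(X(t))\,|\,\Fscr_r]-U^n_{r,t}f(X(r))\Big|\le4\,\PP(\tau_n\le t)\longrightarrow0.
\]
Thus $\E[f(X(t))\,|\,\Fscr_r]$ is an $L^1$-limit of functions of $X(r)$, and so is a.s.\ equal to a function of $X(r)$. Hence $X$ is Markov.
\end{proof}

\section{The Dirac initial condition}\label{s4}

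We now carry out Step 3.

\begin{prop}\label{p:zero}
Equation \eqref{eq:SDE} has a weak solution $X$ on $[0,\infty)$ with $X(0)=0$ and marginals $w(t,x)dx$. All such solutions have the same path law $Q_0$. They are Markov, and their restrictions to $[s,\infty)$ have law $Q_s$ for every $s>0$.
\end{prop}

\begin{proof}
Let $X$ be such a solution. By Proposition \ref{p:pos}, its restriction to $[s,\infty)$ has law $Q_s$ for each $s>0$. Together with $X(0)=0$, this determines its law. For $r>0$ we have
\begin{equation}\label{eq:filt}
\sigma\big(X(t):s\le t\le r\big)\ \uparrow\ \sigma\big(X(t):0\le t\le r\big)\qquad\text{as }s\downarrow0.
\end{equation}
So the Markov property at time $r$ passes from the restrictions to $X$. At $r=0$ it is trivial.

It remains to prove existence. By Proposition \ref{p:pos}, for $0<s<r$ the restriction to $[r,\infty)$ maps $Q_s$ to $Q_r$. Kolmogorov's extension theorem, applied to the path segments over $[1,\infty)$, $[\frac12,1]$, $[\frac13,\frac12],\dots$, gives a continuous process $(X(t))_{t>0}$ whose restriction to each $[s,\infty)$ has law $Q_s$. It stays in $D$, so $|X(t)|<R(t)\to0$ as $t\to0$, and $X(0):=0$ extends it continuously.

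To find the driving Brownian motion, put
\[
N(t):=X(t)-\int_0^t\nabla\varrho(r,X(r))\,dr.
\]
By Lemma \ref{l:w}(iii), $N$ is well defined and continuous, and $N(s)\to0$ in $L^1$ as $s\to0$. For $s>0$, the process $(N(t)-N(s))_{t\ge s}$ is a martingale in the filtration of $(X(t))_{t\ge s}$ with covariations $2\delta_{ij}\int_s^t\varrho(r,X(r))\,dr$, since these are properties of the law $Q_s$. Letting $s\downarrow0$ and using \eqref{eq:filt}, we see that $N$ is a martingale in the filtration of $X$ with covariations $2\delta_{ij}\int_0^t\varrho(r,X(r))\,dr$. As $\varrho(r,X(r))>0$ for all $r>0$, L\'evy's theorem shows that
\[
W(t):=\int_0^t\big(2\varrho(r,X(r))\big)^{-1/2}\,dN(r)
\]
is a Brownian motion. The pair $(X,W)$ solves \eqref{eq:SDE}.
\end{proof}

\section{The nonlinear Markov property and $p$-Brownian motion}\label{s5}

We first recall the two notions that enter the main theorem; see \cite[Definitions 3.1 and 5.1]{BRR} and \cite{RR}.

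\begin{dfn}\label{d:sol}
A \emph{solution} to \eqref{eq:MV1}--\eqref{eq:MV2} with initial condition $(s,\zeta)\in[0,\infty)\times\Pscr$ is a continuous adapted process $(X(t))_{t\ge s}$, on some filtered probability space with a Brownian motion $W$, such that $\law_{X(s)}=\zeta$, \eqref{eq:MV2} holds for $t>s$,
\begin{equation}\label{eq:int}
\E\int_s^T\Big(\big|\nabla(|\nabla u|^{p-2})\big|+|\nabla u|^{p-2}\Big)(t,X(t))\,dt<\infty\qquad\text{for all }T>s,
\end{equation}
and \eqref{eq:MV1} holds in integrated form. Its law on $C([s,\infty),\R^d)$ is called a \emph{solution path law}.
\end{dfn}

\begin{dfn}\label{d:NMP}
Let $\Pscr_0\subseteq\Pscr$. For $s\ge0$ and $\zeta\in\Pscr_0$, let $P_{s,\zeta}$ be a probability measure on $C([s,\infty),\R^d)$ with marginals $\mu_t^{s,\zeta}$, where $\mu_s^{s,\zeta}=\zeta$. This family is a \emph{nonlinear Markov process} if all $\mu^{s,\zeta}_t$ belong to $\Pscr_0$ and, for $s\le r\le t$ and Borel sets $A\subseteq\R^d$,
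\begin{equation}\label{eq:NMP}
P_{s,\zeta}(\pi_t\in A\,|\,\Fscr_{s,r})=p_{(s,\zeta),(r,\pi_r)}(\pi_t\in A)\qquad P_{s,\zeta}\text{-a.s.}
\end{equation}
Here $(p_{(s,\zeta),(r,z)})_{z\in\R^d}$ is a regular conditional distribution of $P_{r,\mu_r^{s,\zeta}}$ given $\pi_r=z$.
\end{dfn}

From now on,
\[
\Pscr_0:=\{w^y(\delta,x)dx:\ y\in\R^d,\ \delta\ge0\}.
\]
An element of $\Pscr_0$ determines $y$ and $\delta$ through the center and the radius of its support.

\begin{theorem}[{\cite[Theorem 5.4]{BRR}}]\label{t:main}
Let $d\ge2$ and $p>2$.
\begin{enumerate}
\item[\rm(i)] For $s\ge0$ and $\zeta=w^y(\delta,x)dx\in\Pscr_0$, there is exactly one solution path law $P_{s,\zeta}$ of \eqref{eq:MV1}--\eqref{eq:MV2} with initial condition $(s,\zeta)$ and marginals $w^y(\delta+t-s,x)dx$, $t\ge s$. These laws form a nonlinear Markov process, which is thus determined by \eqref{eq:MV1}--\eqref{eq:MV2} and the Barenblatt solutions.
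\item[\rm(ii)] This process is time-homogeneous: $P_{s,\zeta}$ is the image of $P_{0,\zeta}$ under $\omega\mapsto(\omega(t-s))_{t\ge s}$. Moreover, $P_{0,\zeta}$ is the image of $P_{0,\delta_y}$ under $\omega\mapsto(\omega(t+\delta))_{t\ge0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Prescribing the marginals means that $u(t,x)=w(\delta+t-s,x-y)$ in \eqref{eq:MV1}, and then \eqref{eq:int} holds by Lemma \ref{l:w}(iii). So $Z$ is a solution as in (i) if and only if $(Z(s+t-\delta)-y)_{t\ge\delta}$ is a weak solution to \eqref{eq:SDE} with marginals $w(t,x)dx$. By Proposition \ref{p:pos} if $\delta>0$, and by Proposition \ref{p:zero} if $\delta=0$, such a solution exists, has law $Q_\delta$, and is Markov. Hence $P_{s,\zeta}$ exists and is unique. With $X$ from Proposition \ref{p:zero},
\begin{equation}\label{eq:rep}
P_{s,\zeta}\ \text{ is the law of }\ \big(y+X(\delta+t-s)\big)_{t\ge s}.
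\end{equation}
Both assertions of (ii) are immediate from \eqref{eq:rep}.

For $r\ge s$ we have $\mu_r^{s,\zeta}=w^y(\delta+r-s,x)dx\in\Pscr_0$. By \eqref{eq:rep}, $P_{r,\mu_r^{s,\zeta}}$ is the law of $(y+X(\delta+t-s))_{t\ge r}$, that is, the image of $P_{s,\zeta}$ under restriction to $[r,\infty)$. The right-hand side of \eqref{eq:NMP} is therefore a version of $P_{s,\zeta}(\pi_t\in A\,|\,\pi_r)$, and \eqref{eq:NMP} is the Markov property of $Q_\delta$.
\end{proof}

\begin{rem}
The family $(P_{0,\delta_y})_{y\in\R^d}$ is $p$-Brownian motion. By \eqref{eq:rep}, $P_{0,\delta_y}$ is the translate of $P_{0,\delta_0}$ by $y$, as for ordinary Brownian motion. This corrects Remark 5.9 in the arXiv version of \cite{BRR}, which is not used in the proofs there.
\end{rem}

\section{Two complements on uniqueness}\label{s6}

\subsection{The linearized $p$-Laplace equation}\label{s6.1}

After a shift of time, \cite[Theorem 6.5]{BRR} is the following statement under the additional hypothesis $\mu_t\le Cw(t,x)dx$. Lyapunov functions are a standard tool for results of this kind; see \cite[Chapter 9]{BKRS}.

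\begin{theorem}\label{t:lin}
Let $d\ge2$, $p>2$ and $0<s<T$. Let $(\mu_t)_{s\le t\le T}\subseteq\Pscr$ be weakly continuous, with $\mu_s=w(s,x)dx$ and $\int_s^T\!\int(\varrho+|\nabla\varrho|)\,d\mu_t\,dt<\infty$. Suppose that
\[
\int\psi\,d\mu_t-\int\psi\,d\mu_s=\int_s^t\!\!\int L\psi\,d\mu_r\,dr\qquad\text{for all }\psi\in C_0^\infty(\R^d),\ t\in(s,T).
\]
Then $\mu_t=w(t,x)dx$ for all $t\in[s,T]$.
\end{theorem}

\begin{proof}
By continuity it suffices to treat $t\in(s,T)$. Mollifying in $x$ and telescoping over fine partitions of $[s,t]$, we extend the equation to compactly supported $\psi\in C^{1,2}([s,t]\times\R^d)$:
\begin{equation}\label{eq:weak}
\int\psi(t)\,d\mu_t-\int\psi(s)\,d\mu_s=\int_s^t\!\!\int(\partial_r+L)\psi\,d\mu_r\,dr.
\end{equation}
Let $f\in C_0^\infty(\R^d)$ with $0\le f\le1$, let $\varphi_n$ be as in (B), and let $M,V,K$ be as in \eqref{eq:V}, with $n>1/M$. For $\varepsilon>0$ take a smooth, convex, nondecreasing $g$ with $(z-\varepsilon)_+\le g(z)\le z_+$. Put
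\[
F:=\varphi_n-\frac V{\log(nM)},\qquad \psi:=g(F)\ \text{ on }D,\qquad\psi:=0\ \text{ elsewhere}.
\]
Since $\varphi_n\le1$, the function $\psi$ vanishes on $\{h\le1/n\}$, so it is admissible in \eqref{eq:weak}. On $\{h>1/n\}$ we have $L=L_n$, and hence $(\partial_r+L)F\ge0$ by Lemma \ref{l:lyap}. Thus, on this set,
\[
(\partial_r+L)\psi=g'(F)\,(\partial_r+L)F+g''(F)\,\varrho\,|\nabla F|^2\ge0.
\]
Now \eqref{eq:weak} and \eqref{eq:dual} give
\[
\int f\,d\mu_t\ \ge\ \int\psi(t)\,d\mu_t\ \ge\ \int\psi(s)\,w(s)\,dx\ \ge\ \int f\,w(t)\,dx-\frac K{\log(nM)}-\varepsilon.
\]
Letting $n\to\infty$ and $\varepsilon\to0$, we get $\mu_t\ge w(t,x)dx$. Both measures have mass one, so they are equal.
\end{proof}

\subsection{Non-uniqueness in dimension one}\label{s6.2}

For $d=1$, Lemma \ref{l:w} remains valid, and a solution with Barenblatt marginals exists by \cite[Theorem 4.2]{BRR}. However, the process can now return to the origin, and the equation does not decide on which side it leaves. The vanishing of the local time, with which the next proof begins, is due to Braun \cite{Bra}.

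\begin{prop}\label{p:d1}
Let $d=1$ and $p>2$, and let $X$ be a weak solution to \eqref{eq:SDE} on $[0,\infty)$ with marginals $w(t,x)dx$. Then there are two such solutions with different path laws. In particular, Theorem {\rm\ref{t:main}(i)} fails for $d=1$.
\end{prop}

\begin{proof}
Let $\ell^a_T$ be the local time of $X$, taken right-continuous in $a$ (see \cite[Chapter VI, \S1]{RY}). By the occupation times formula, Lemma \ref{l:w}(ii) and scaling,
\[
\E\int\frac{\ell_T^a}{|a|}\,da=\int_0^T\!\!\int\frac{2\varrho\,w}{|x|}\,dx\,dt=C\int_0^Tt^{\kappa-1}\,dt<\infty.
\]
So $\ell^0_T=0$ a.s., and Tanaka's formula reads $d|X|=\sgn(X)\,dX$.

Let $\tau:=\inf\{t\ge1:X(t)=0\}$. Lemma \ref{l:w}(ii) gives $L|x|^{\theta-1}=-c\,\theta(\theta-1)\,t^{-1}|x|^{\theta-1}\le0$ on $D$, and the coefficients vanish off $D$. If $\tau=\infty$ a.s., then It\^o's formula and Fatou's lemma would make $(|X(t)|^{\theta-1})_{t\ge1}$ a supermartingale. But its expectation $t^{\kappa(\theta-1)}\,\E|X(1)|^{\theta-1}$ is strictly increasing. Hence $\PP(\tau<\infty)>0$.

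Adjoin to $\Fscr_0$ an independent symmetric random sign $e$, and put
\[
e_1(t):=e,\qquad e_2(t):=e\,\big(\mathbf 1_{\{t\le\tau\}}-\mathbf 1_{\{t>\tau\}}\big),\qquad Z_i:=e_i\,|X|.
\]
Since $X(\tau)=0$ on $\{\tau<\infty\}$, both $Z_i$ are continuous and $dZ_i=e_i\sgn(X)\,dX$. As $\varrho$ is even in $x$, the process $Z_i$ solves \eqref{eq:SDE} with the Brownian motion $\int_0^\cdot e_i\sgn(X)\,dW$. The variable $Z_i(t)$ is symmetric and has modulus $|X(t)|$, so its law is $w(t,x)dx$. The paths of $Z_1$ never change sign. Those of $Z_2$ take both signs a.s.\ on $\{\tau<\infty\}$, because a.s.\ $X(t)\ne0$ for all rational $t>0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABR} E.~Abedi, F.~Bechtold, M.~Rehmeier, Non-uniqueness of nonlinear Markov processes in the sense of McKean associated with parabolic PDEs, arXiv:2604.25851.

\bibitem{BGRR} V.~Barbu, S.~Grube, M.~Rehmeier, M.~R\"ockner, The Leibenson process, arXiv:2508.12979.

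\bibitem{BRR} V.~Barbu, M.~Rehmeier, M.~R\"ockner, $p$-Brownian motion and the $p$-Laplacian, arXiv:2409.18744. Statement numbers refer to the arXiv version.

\bibitem{BG} Ph.~Blanchard, S.~Golin, Diffusion processes with singular drift fields, \emph{Comm. Math. Phys.} 109 (1987), 421--435.

\bibitem{BKRS} V.~I.~Bogachev, N.~V.~Krylov, M.~R\"ockner, S.~V.~Shaposhnikov, \emph{Fokker--Planck--Kolmogorov Equations}, American Mathematical Society, 2015.

\bibitem{Bra} M.~Braun, The radial part of $p$-Brownian motion, arXiv:2609.11558.

\bibitem{Fri} A.~Friedman, \emph{Stochastic Differential Equations and Applications}, Vol.~1, Academic Press, 1975.

\bibitem{Kha} R.~Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{McK} H.~P.~McKean, Jr., A class of Markov processes associated with nonlinear parabolic equations, \emph{Proc. Nat. Acad. Sci. U.S.A.} 56 (1966), 1907--1911.

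\bibitem{Nel} E.~Nelson, Critical diffusions, in \emph{S\'eminaire de Probabilit\'es XIX, 1983/84}, Springer, 1985.

\bibitem{ORS} S.~Ohta, M.~Rehmeier, K.~Suzuki, Brownian motion in Minkowski normed spaces, arXiv:2607.00800.

\bibitem{RR} M.~Rehmeier, M.~R\"ockner, On nonlinear Markov processes in the sense of McKean, \emph{J. Theoret. Probab.} 38 (2025), article 60.

\bibitem{RY} D.~Revuz, M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Tre} D.~Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016), paper 22.

\end{thebibliography}
\end{document}
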